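\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\title[Szeg\H{o}-Weinberger type inequalities]{Szeg\H{o}-Weinberger type inequalities for the whole Neumann spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu_k(\Omega)$ be the Neumann eigenvalues of a bounded domain $\Omega\subset\R^N$, and let $B$ be a ball of the same measure. The Szeg\H{o}-Weinberger inequality $\mu_2(\Omega)\le\mu_2(B)$ fails in general for higher eigenvalues. We show that it nevertheless extends to the whole spectrum up to an explicit factor, with no assumption on the symmetry or the topology of $\Omega$. First, $\mu_k(\Omega)\le C\mu_k(B)$ for all $k$ and $N$ with an absolute constant $C$, and this constant can be replaced by $1+o(1)$ when $N\to\infty$ and $\log k/\log N\to\infty$. This determines the maximal $k$-th eigenvalue asymptotically in that entire range. Second, the Neumann heat trace of $\Omega$ at any time $t$ is at least the heat trace of $B$ at time $\kappa_N t$, where $\kappa_N=1+O(N^{-1}\log N)$ is explicit. Both results come from a Schatten norm inequality with Gaussian extremals. Counterexamples show that the condition on $\log k/\log N$ cannot be dropped.
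\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the free membrane problem
\begin{equation}\label{EP}\tag{$\mathcal{EP}$}
-\Delta u=\mu u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial n}=0\ \text{ on }\partial\Omega,
\end{equation}
under the following standing assumption:
\begin{enumerate}[label={$\mathbf{(A)}$}]
\item\label{A} $\Omega$ is a bounded domain in $\R^N$, $N\ge2$, and $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$.
\end{enumerate}
We write $0=\mu_1(\Omega)<\mu_2(\Omega)\le\dots$ for the eigenvalues and
\[
Z_\Omega(t)=\sum_{k\ge1}e^{-t\mu_k(\Omega)}\in(0,+\infty]
\]
for the heat trace. Throughout, $B$ is a ball with $|B|=|\Omega|$, $R$ is its radius, and $\omega_N$ is the volume of the unit ball.

By the theorem of \textsc{Szeg\H{o}} \cite{Sz} and \textsc{Weinberger} \cite{W},
\begin{equation}\label{SW}
\mu_2(\Omega)\le\mu_2(B).
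\end{equation}
One line of work extends \eqref{SW} to higher eigenvalues by imposing symmetry. After results of \textsc{Hersch} \cite{He} and \textsc{Ashbaugh \& Benguria} \cite{AB}, it was shown by \textsc{Anoop, Bobkov, \& Dr\'abek} \cite{ABD} that
\begin{equation}\label{sym}
\mu_k(\Omega)\le\mu_k(B),\qquad k\le N+2,
\end{equation}
if $\Omega$ is invariant under the rotation by $\pi/2$ in every coordinate plane. They also improved the bound for domains with a central hole, and asked what happens for larger indices and in the absence of symmetry.

Without symmetry, \eqref{sym} is false already for $k=3$. The sharp bound is $\mu_3(\Omega)\le2^{2/N}\mu_3(B)$, due to \textsc{Girouard, Nadirashvili, \& Polterovich} \cite{GNP} for simply connected planar domains and to \textsc{Bucur \& Henrot} \cite{BH} in general. Recently, \textsc{He, Li, \& Tang} \cite{HLT} proved that the ball maximizes the harmonic mean of $\mu_2,\dots,\mu_{N+1}$. For $k\ge4$, the value of
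\[
\mu_k^*=\sup\{\mu_k(\Omega):\ \Omega\subset\R^N\text{ satisfies \ref{A}},\ |\Omega|=1\}
\]
has been studied mainly numerically, see \cite{BMO} and the references there.

The classical estimate valid for all indices is that of \textsc{Kr\"oger} \cite{Kr},
\begin{equation}\label{Kr}
\mu_k(\Omega)\le\Big(\frac{N+2}{2}\Big)^{2/N}W_k,\qquad W_k=4\pi^2\Big(\frac{k-1}{\omega_N|\Omega|}\Big)^{2/N}.
\end{equation}
\textsc{P\'olya} \cite{Po} conjectured that $\mu_k(\Omega)\le W_k$. Recent progress covers balls \cite{FLPS,Li} and simply connected planar domains \cite{SC}. However, neither \eqref{Kr} nor the conjectured bound compares $\Omega$ with $B$ uniformly in the dimension. For instance, $W_2$ is of order $N^2R^{-2}$, whereas $\mu_2(B)$ is of order $NR^{-2}$.

For the Dirichlet problem, a comparison involving the whole spectrum does exist: \textsc{Luttinger} \cite{Lu} proved that the ball maximizes the heat trace. The Neumann counterpart $Z_\Omega\ge Z_B$ would contain \eqref{SW} as $t\to\infty$ and the isoperimetric inequality as $t\to0$. To our knowledge, it is open.

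\medskip
The purpose of this paper is to compare $\Omega$ with $B$ for all indices and all times, with errors which disappear in high dimensions. The comparison is governed by the following quantity.

\begin{definition}\label{deg}
The \emph{degree} of an index $k\ge2$ is the integer $l\ge1$ such that
\[
\binom{N+l-1}{N}<k\le\binom{N+l}{N}.
\]
\end{definition}

Thus $l$ is the least degree for which the polynomials in $N$ variables form a space of dimension at least $k$. We also put
\begin{equation}\label{kappa}
\kappa_N=\frac{2\pi e}{N\omega_N^{2/N}}=\frac{2e}{N}\,\Gamma\Big(\frac N2+1\Big)^{2/N},
\qquad\text{so that}\qquad \frac{2\pi e}{|\Omega|^{2/N}}=\frac{\kappa_NN}{R^2}.
\end{equation}
By Stirling's formula, $1<\kappa_N\le e$ and $\kappa_N=1+O(N^{-1}\log N)$. Finally, let
\[
g(\nu)=(1+\nu)\log(1+\nu)-\nu\log\nu,\qquad
\Psi(\tau)=\max_{\nu>0}\{g(\nu)-\tau\nu(\nu+1)\},\quad\tau>0.
\]

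\begin{theorem}\label{main}
Let $\Omega$ satisfy \ref{A}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $k\ge2$ have degree $l$, and let $m=\min\{l,N\}$. Then $l(l+N)R^{-2}\le\mu_k(B)$, and for every $\vartheta\in(0,1)$,
\begin{equation}\label{explicit}
\mu_k(\Omega)\le\frac{\kappa_N}{(1-\vartheta)^2\,(1-e^{-m\vartheta^2/9})}\cdot\frac{l(l+N)}{R^2}.
\end{equation}
In particular, there is an absolute constant $C$ such that
\begin{equation}\label{ratio}
\mu_k(\Omega)\le\left(1+C\sqrt{\frac{\log(2m)}{m}}\right)\mu_k(B).
\end{equation}
\item For every $t>0$,
\begin{equation}\label{heat}
Z_\Omega(t)\ge\exp\Big(N\,\Psi\big(2\pi e\,t\,|\Omega|^{-2/N}\big)\Big)\ge Z_B(\kappa_Nt).
\end{equation}
\end{enumerate}
\end{theorem}

The first assertion solves the maximization problem asymptotically for all indices which are superpolynomial in the dimension.

\begin{corollary}\label{cor}
Let $N\to\infty$ and $\log k/\log N\to\infty$, let $l$ be the degree of $k$, and let $|B|=1$. Then
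\[
\mu_k^*=(1+o(1))\,\mu_k(B)=(1+o(1))\,2\pi e\,l\Big(1+\frac lN\Big).
\]
If $N^{-1}\log k\to g(\nu)$ for some $\nu>0$, then $\mu_k^*/N\to2\pi e\,\nu(\nu+1)$.
\end{corollary}

\begin{remark}
We have $W_k=e^{-2}\kappa_N^2N^2(k-1)^{2/N}R^{-2}$. Hence, for $l\le N$, both Kr\"oger's bound and P\'olya's conjectured bound exceed $l(l+N)R^{-2}$ by a factor of at least $N/(2e^2l)$. Theorem \ref{main} removes this loss. In a fixed dimension and for large $k$, on the other hand, \eqref{Kr} may be better than \eqref{explicit}.
\end{remark}

\begin{remark}
Since $g(\nu)>1+\frac12\log(\nu(\nu+1))$, we have $\Psi(\tau)>\frac12\log\frac{e}{2\tau}$. So \eqref{heat} strengthens the bound $Z_\Omega(t)\ge|\Omega|(4\pi t)^{-N/2}$ which follows from \cite{Kr}. Taking $\Omega=B$ and $N\to\infty$ in \eqref{heat}, we see that $\Psi$ cannot be increased at any point. Subtracting $1$ from \eqref{heat} and integrating against $t^{z-1}dt$, we also obtain
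\[
\sum_{k\ge2}\mu_k(\Omega)^{-z}\ge\kappa_N^{-z}\sum_{k\ge2}\mu_k(B)^{-z},\qquad z>N/2.
\]
\end{remark}

The proofs in \cite{W,ABD} transplant eigenfunctions of a radial domain to $\Omega$, and symmetry serves to keep them orthogonal. We give up orthogonality. As in \cite{Kr}, we average over plane waves, here with a Gaussian weight. This produces a trial operator of trace one with known mean energy, and it remains to show that the operator is not concentrated on few eigenfunctions. In \cite{Kr} this is done by Bessel's inequality. We use instead a sharp estimate of its Schatten norms with exponents close to one, see Proposition \ref{gauss}.

The proof of that estimate combines known ideas. The tensorization step is due to \textsc{King} \cite{Ki}. The rotation of a doubled maximizer goes back to \textsc{Lieb} \cite{Lie}, and generating new maximizers from old ones is familiar from Brascamp-Lieb inequalities \cite{BCCT}. A related theorem, for coherent states indexed by the whole phase space, was proved by \textsc{De Palma} \cite{DP}.

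Section \ref{sec:ball} gives the required bounds for the ball. Section \ref{sec:gauss} treats the trial operators, with one lemma deferred to Appendix \ref{app}. Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:counter} contains counterexamples, and Section \ref{sec:final} lists what remains open.

\section{Spectrum of \texorpdfstring{\eqref{EP}}{(EP)} on balls}\label{sec:ball}

We compare the Neumann Laplacian with the classical operator whose eigenfunctions are the orthogonal polynomials on the ball, cf.\ \cite{DX}. Let $\mathcal P_j$ be the space of polynomials of degree at most $j$, so that $\dim\mathcal P_j=\binom{N+j}{N}$.

\begin{lemma}\label{ball}
Let $N\ge1$ and $l\ge1$. If $k>\binom{N+l-1}{N}$, then $\mu_k(B)\ge l(l+N)R^{-2}$.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball centred at the origin. Put $D=x\cdot\nabla$ and $L=-\Delta+D^2+ND$. The field $\nabla u-x\,Du$ is tangent to $\partial B$ and has divergence $-Lu$. Hence, for polynomials $u$ and $v$,
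\[
\int_B(Lu)\,v\,dx=\int_B(\nabla u\cdot\nabla v-Du\,Dv)\,dx.
\]
Thus $L$ is symmetric. Moreover, $L-j(j+N)$ maps $\mathcal P_j$ into $\mathcal P_{j-1}$. It follows that $L=j(j+N)$ on the $L^2(B)$-orthogonal complement of $\mathcal P_{j-1}$ in $\mathcal P_j$. Therefore every polynomial $u\perp\mathcal P_{l-1}$ satisfies
\[
\int_B|\nabla u|^2\,dx\ge\int_B(Lu)\,u\,dx\ge l(l+N)\int_Bu^2\,dx.
\]
Polynomials are dense in $H^1(B)$, so the inequality between the outer terms holds for all $u\in H^1(B)$ orthogonal to $\mathcal P_{l-1}$. Since $\dim\mathcal P_{l-1}<k$, the minimax principle completes the proof.
\end{proof}

\begin{lemma}\label{ballheat}
For every $t>0$ we have $Z_B(t)\le\exp\big(N\Psi(tN/R^2)\big)$.
\end{lemma}

\begin{proof}
Let $\tau=tN/R^2$, and let $\nu$ be the maximizer in the definition of $\Psi(\tau)$. Then
\[
\log(1+1/\nu)=\tau(2\nu+1),\qquad\Psi(\tau)=\log(1+\nu)+\tau\nu^2.
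\]
There are $\binom{N+l-1}{l}$ indices of degree $l$, and $l^2/N\ge2\nu l-N\nu^2$. By Lemma \ref{ball},
\[
Z_B(t)\le\sum_{l\ge0}\binom{N+l-1}{l}e^{-\tau(l+l^2/N)}
\le e^{N\tau\nu^2}\big(1-e^{-\tau(2\nu+1)}\big)^{-N}=e^{N\tau\nu^2}(1+\nu)^N.\qedhere
\]
\end{proof}

\section{Gaussian trial operators}\label{sec:gauss}

For operators, $\|\cdot\|_r$ denotes the Schatten norm, and for functions it denotes the Lebesgue norm. The conjugate exponent of $r$ is $r'$.

Let $\mathcal H_n$ be the complex $L^2$-space of the standard Gaussian measure on $\R^n$. For $x\in\R^n$, let $\psi_x\in\mathcal H_n$ be the function $\xi\mapsto e^{ix\cdot\xi}$, and let $P_x$ be the orthogonal projection onto it. Then
\[
\langle\psi_x,\psi_y\rangle=e^{-|x-y|^2/2},\qquad\|P_x-P_y\|_1\le2|x-y|.
\]
For $f\in L^1(\R^n)$ define the trace class operator
\[
\Phi_n(f)=\int_{\R^n}f(x)P_x\,dx.
\]
Let $f\ge0$. Then $\Phi_n(f)=T^*T$, where $(T\phi)(x)=\sqrt{f(x)}\,\langle\psi_x,\phi\rangle$. So $\Phi_n(f)$ has the same nonzero eigenvalues as the operator $TT^*$ on $L^2(\R^n)$, whose kernel is
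\begin{equation}\label{kernel}
\sqrt{f(x)}\;e^{-|x-y|^2/2}\sqrt{f(y)}.
\end{equation}
In particular, $\Tr\Phi_n(f)=\|f\|_1$. The norm $\|\Phi_n(f)\|_r$ is nondecreasing in $f$ and invariant under orthogonal changes of variables. Also $\Phi_2(f\otimes f)=\Phi_1(f)\otimes\Phi_1(f)$ for $f$ defined on $\R$.

The following lemma is a continuous version of a result in \cite{Ki}. It is proved in Appendix \ref{app}.

\begin{lemma}\label{king}
Let $1<r<\infty$ and $0\le F\in L^1(\R\times\R^n)$. Put $F_r(x)=\|\Phi_n(F(x,\cdot))\|_r$. Then
\[
\|\Phi_{n+1}(F)\|_r\le\|\Phi_1(F_r)\|_r.
\]
\end{lemma}

Let $\gamma_\sigma(x)=(2\pi\sigma^2)^{-1/2}e^{-x^2/(2\sigma^2)}$ for $x\in\R$.

\begin{proposition}\label{gauss}
Let $1<r,s<\infty$, and assume that $G=\sup_{\sigma>0}\|\Phi_1(\gamma_\sigma)\|_r/\|\gamma_\sigma\|_s$ is finite. Then
\begin{equation}\label{sharp}
\|\Phi_N(f)\|_r\le G^N\|f\|_s\qquad\text{for all }\ 0\le f\in L^1(\R^N)\cap L^s(\R^N).
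\end{equation}
\end{proposition}

\begin{proof}
If \eqref{sharp} holds in dimensions $1$ and $n$, then Lemma \ref{king} gives
\[
\|\Phi_{n+1}(F)\|_r\le G\|F_r\|_s\le G^{n+1}\|F\|_s.
\]
So it suffices to treat $N=1$. Fix $\varepsilon>0$, put $w(x)=e^{-\varepsilon x^2}$, and let
\[
M=\sup\{\|\Phi_1(wf)\|_r:\ f\ge0,\ \|f\|_s=1\}.
\]
Then $0<M\le\|w\|_{s'}$. We show that $M\le G$, and \eqref{sharp} then follows as $\varepsilon\to0$. Denote by $\mathcal M$ the set of maximizers.

\medskip
\noindent\textbf{Step 1.} \emph{The set $\mathcal M$ is nonempty.}
The map $x\mapsto w(x)P_x$ is continuous in trace norm and has Gaussian decay. It is therefore an $L^{s'}$-limit of step functions with values in the trace class. Hence $f\mapsto\Phi_1(wf)$ is a compact map from $L^s$ to the trace class. A weak limit of a maximizing sequence is nonnegative, has norm at most $1$, and gives the value $M$. Thus it belongs to $\mathcal M$.

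\medskip
\noindent\textbf{Step 2.} \emph{Elements of $\mathcal M$ are smooth and positive, and $\mathcal M$ is compact in the uniform norm.}
Let $f\in\mathcal M$. Put
\[
A=\big(\Phi_1(wf)/M\big)^{r-1},\qquad \eta(x)=\langle\psi_x,A\psi_x\rangle.
\]
Then $\|A\|_{r'}=1$. For every $0\le v\in L^s$,
\[
\int_\R v\,w\eta\,dx=\Tr\big(A\,\Phi_1(wv)\big)\le M\|v\|_s,
\]
with equality for $v=f$. Hence $\|w\eta\|_{s'}=M$, and the equality case of H\"older's inequality gives
\begin{equation}\label{EL}
f=(w\eta/M)^{1/(s-1)}.
\end{equation}
The map $x\mapsto\psi_x$ is smooth with $\|\partial_x\psi_x\|=1$, and $0\le A\le I$. So $\eta$ is smooth, $0\le\eta\le1$, and $|\eta'|\le2$. Moreover,
\[
\langle\psi_x,\Phi_1(wf)\psi_x\rangle=\int_\R w(y)f(y)e^{-(x-y)^2}dy>0.
\]
Thus $\psi_x\notin\ker\Phi_1(wf)=\ker A$, and so $\eta(x)>0$. By \eqref{EL}, $f$ is smooth and positive, and $\mathcal M$ is equicontinuous and dominated by $(w/M)^{1/(s-1)}$. The Arzel\`a-Ascoli theorem and dominated convergence give the compactness.

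\medskip
\noindent\textbf{Step 3.} \emph{If $f\in\mathcal M$, then a positive multiple of $f(y/\sqrt2)f(-y/\sqrt2)$ lies in $\mathcal M$.}
Define
\[
F(x,y)=f\Big(\frac{x+y}{\sqrt2}\Big)f\Big(\frac{x-y}{\sqrt2}\Big),\qquad h(x)=\|\Phi_1(wF(x,\cdot))\|_r.
\]
Then $\|F\|_s=1$, and the definition of $M$ gives
\begin{equation}\label{slice}
h(x)\le M\|F(x,\cdot)\|_s.
\end{equation}
The weight $w\otimes w$ is radial. Hence $(w\otimes w)F$ is obtained from $(wf)\otimes(wf)$ by an orthogonal change of variables. Using Lemma \ref{king}, the definition of $M$, and \eqref{slice}, in this order, we get
\[
M^2=\|\Phi_2((w\otimes w)F)\|_r\le\|\Phi_1(wh)\|_r\le M\|h\|_s\le M^2.
\]
So equality holds in \eqref{slice} for a.e.\ $x$. By Step 2, the map $x\mapsto F(x,\cdot)$ is continuous into $L^s$. Equality therefore holds at $x=0$, which is the claim.

\medskip
\noindent\textbf{Step 4.} \emph{The set $\mathcal M$ contains a Gaussian.}
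Iterating Step 3, we find $c_j>0$ such that
\[
f_j(y)=c_j\left(\frac{f(2^{-j/2}y)\,f(-2^{-j/2}y)}{f(0)^2}\right)^{2^{j-1}}
\]
belongs to $\mathcal M$ for every $j\ge1$. By Step 2, a subsequence converges uniformly to some $f_\infty\in\mathcal M$, and along it $c_j=f_j(0)\to f_\infty(0)>0$. Taylor's formula for $\log f$ at the origin yields
\[
f_\infty(y)=f_\infty(0)\exp\big(\tfrac12(\log f)''(0)\,y^2\big).
\]
Since $f_\infty\in L^s$, it is a multiple of some $\gamma_\sigma$. Finally, $w\le1$ implies
\[
M=\|\Phi_1(wf_\infty)\|_r\le\|\Phi_1(f_\infty)\|_r\le G.\qedhere
\]
\end{proof}

For $r>1$ and $\nu>0$ put
\[
g_r(\nu)=\frac1{r-1}\log\big((1+\nu)^r-\nu^r\big).
\]
Note that $g_r(\nu)\to g(\nu)$ as $r\to1$. We now evaluate \eqref{sharp} on characteristic functions.

\begin{lemma}\label{set}
Let $r>1$ and $\nu>0$. If $E\subset\R^N$ has measure $|E|=(2\pi e\,\nu(\nu+1))^{N/2}$, then
\[
\|\Phi_N(\mathbf 1_E/|E|)\|_r\le e^{-Ng_r(\nu)/r'}.
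\]
\end{lemma}

\begin{proof}
For $0<q<1$, Mehler's formula for the Hermite functions $h_j$ reads
\[
\sum_{j\ge0}q^jh_j(u)h_j(v)=\frac1{\sqrt{\pi(1-q^2)}}\exp\Big(-\frac{1-q}{1+q}\cdot\frac{u^2+v^2}{2}-\frac{q\,(u-v)^2}{1-q^2}\Big).
\]
Substitute $(u,v)=\sqrt{(1-q^2)/(2q)}\,(x,y)$. The right-hand side becomes a multiple of the kernel \eqref{kernel} with $f=\gamma_\sigma$ and $\sigma^2=q/(1-q)^2$. Since the trace is $1$, the nonzero eigenvalues of $\Phi_1(\gamma_\sigma)$ are $(1-q)q^j$, $j\ge0$. Writing $q=e^{-2b}$, we have $\sigma=(2\sinh b)^{-1}$ and
\[
\chi(\log\sigma):=-\log\|\Phi_1(\gamma_\sigma)\|_r=\frac1r\log(2\sinh rb)-\log(2\sinh b).
\]
Differentiation gives
\[
\chi'(\log\sigma)=1-\frac{\tanh b}{\tanh rb}\in(0,1).
\]
The quotient $\tanh b/\tanh rb$ increases with $b$, because its logarithmic derivative is $2/\sinh2b-2r/\sinh2rb>0$. As $b$ decreases with $\sigma$, the function $\chi$ is convex.

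Let $\sigma_0^2=\nu(\nu+1)$. This corresponds to $q=\nu/(1+\nu)$, so $\chi(\log\sigma_0)=g_r(\nu)/r'$. Choose $s\in(1,\infty)$ by $1/s'=\chi'(\log\sigma_0)$. Since $\log s\le s-1$,
\[
\|\gamma_\sigma\|_s=(2\pi\sigma^2)^{-1/(2s')}s^{-1/(2s)}\ge(2\pi e\sigma^2)^{-1/(2s')}.
\]
By the convexity of $\chi$,
\[
\log G\le\sup_{\sigma>0}\Big\{\frac{\log(2\pi e\sigma^2)}{2s'}-\chi(\log\sigma)\Big\}=\frac{\log(2\pi e\sigma_0^2)}{2s'}-\frac{g_r(\nu)}{r'}.
\]
Now apply \eqref{sharp}, noting that $\|\mathbf 1_E/|E|\|_s=(2\pi e\sigma_0^2)^{-N/(2s')}$.
\end{proof}

The next proposition is the only information about $\Omega$ that we shall use.

\begin{proposition}\label{weights}
Let $\Omega$ satisfy \ref{A}, let $\nu>0$, and put $a=2\pi e\,\nu(\nu+1)|\Omega|^{-2/N}$. Then there are numbers $p_j\ge0$ such that
\[
\sum_{j\ge1}p_j=1,\qquad\sum_{j\ge1}p_j\,\mu_j(\Omega)=Na,\qquad
\sum_{j\ge1}p_j^r\le e^{-(r-1)Ng_r(\nu)}\quad\text{for all }r>1.
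\]
\end{proposition}

\begin{proof}
Let $\{\varphi_j\}$ be an orthonormal basis of real eigenfunctions of \eqref{EP}. Let $K$ be the nonnegative operator on $L^2(\Omega)$ with kernel $|\Omega|^{-1}e^{-a|x-y|^2/2}$, and put $p_j=\langle\varphi_j,K\varphi_j\rangle$. If $\xi$ is a centred Gaussian vector in $\R^N$ with covariance $aI$, then
\[
p_j=|\Omega|^{-1}\,\mathbb E\,|\widehat\varphi_j(\xi)|^2,\qquad\widehat\varphi_j(\xi)=\int_\Omega e^{-ix\cdot\xi}\varphi_j(x)\,dx.
\]
Since $e^{ix\cdot\xi}\in H^1(\Omega)$, the spectral theorem gives
\[
\sum_j|\widehat\varphi_j(\xi)|^2=|\Omega|,\qquad\sum_j\mu_j(\Omega)|\widehat\varphi_j(\xi)|^2=|\xi|^2|\Omega|.
\]
Taking expectations proves the two equalities.

After a dilation, $K$ becomes the operator with kernel \eqref{kernel} for $f=\mathbf 1_E/|E|$ and $E=\sqrt a\,\Omega$. This set has the measure required in Lemma \ref{set}. By Jensen's inequality, $p_j^r\le\langle\varphi_j,K^r\varphi_j\rangle$. Hence $\sum_jp_j^r\le\|K\|_r^r\le e^{-(r-1)Ng_r(\nu)}$.
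\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The bound $l(l+N)R^{-2}\le\mu_k(B)$ is Lemma \ref{ball}. We prove the remaining inequalities in turn.

\subsection{Proof of \eqref{explicit}}
Put
\[
\nu_0=\frac lN,\qquad\nu=\frac{\nu_0}{1-\vartheta},\qquad\beta=g'(\nu)=\log\Big(1+\frac1\nu\Big),\qquad\delta=\frac{\vartheta}{\beta(1+2\nu)},\qquad r=1+\delta.
\]
Since $\beta(1+2\nu)\ge2$, we have $\delta\le1/2$, and hence $1/r'\ge2\delta/3$.

We first estimate $g_r(\nu)$. Let $J$ be a geometric random variable with $\mathbb P(J=j)=(1+\nu)^{-1}e^{-\beta j}$, $j\ge0$. Then $\mathbb EJ=\nu$, $\mathbb EJ^2=\nu(1+2\nu)$, and
\[
e^{-\delta g_r(\nu)}=\sum_{j\ge0}\mathbb P(J=j)^r=(1+\nu)^{-\delta}\,\mathbb E\,e^{-\delta\beta J}.
\]
We use $\log y\le y-1$ and $e^{-y}\le1-y+y^2/2$ for $y\ge0$, together with $g(\nu)=\log(1+\nu)+\beta\nu$. This gives
\begin{equation}\label{gr}
g_r(\nu)\ge g(\nu)-\frac\delta2\beta^2\nu(1+2\nu)=g(\nu)-\frac\vartheta2\beta\nu.
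\end{equation}
Next, by Definition \ref{deg} and the concavity of $g$,
\begin{equation}\label{logk}
\log k\le\log\frac{(N+l)^{N+l}}{N^Nl^l}=Ng(\nu_0)\le Ng(\nu)-N\beta(\nu-\nu_0)=Ng(\nu)-N\vartheta\beta\nu.
\end{equation}
Since $\frac{1+2\nu}{N\nu}\le\frac1l+\frac2N\le\frac3m$, the estimates \eqref{gr} and \eqref{logk} imply
\[
\frac{Ng_r(\nu)-\log k}{r'}\ge\frac{2\delta}{3}\cdot\frac{N\vartheta\beta\nu}{2}=\frac{\vartheta^2N\nu}{3(1+2\nu)}\ge\frac{m\vartheta^2}{9}.
\]

Let $a$ and $p_j$ be given by Proposition \ref{weights} for this $\nu$. H\"older's inequality yields
\[
\sum_{j<k}p_j\le k^{1/r'}e^{-Ng_r(\nu)/r'}\le e^{-m\vartheta^2/9}.
\]
Therefore, by \eqref{kappa},
\[
\big(1-e^{-m\vartheta^2/9}\big)\mu_k(\Omega)\le\sum_{j\ge k}p_j\mu_j(\Omega)\le Na=\frac{\kappa_NN^2\nu(\nu+1)}{R^2}\le\frac{\kappa_N}{(1-\vartheta)^2}\cdot\frac{l(l+N)}{R^2}.
\]
This is \eqref{explicit}.

\subsection{Proof of \eqref{ratio} and Corollary \ref{cor}}
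For $\vartheta=1/2$, the first factor on the right of \eqref{explicit} is at most $4e/(1-e^{-1/36})<400$. This proves \eqref{ratio} for $m<200$. For $m\ge200$, take $\vartheta=3\sqrt{m^{-1}\log m}<1/2$. The factor becomes
\[
\kappa_N(1-\vartheta)^{-2}(1-1/m)^{-1}=1+O\big(\sqrt{m^{-1}\log m}\big),
\]
because $m\le N$. Now \eqref{ratio} follows from Lemma \ref{ball}.

In the setting of Corollary \ref{cor}, the bound $k\le\binom{N+l}{N}\le(N+1)^l$ shows that $l\to\infty$, and so $m\to\infty$. We have just proved that
\[
\frac{l(l+N)}{R^2}\le\mu_k(B)\le\mu_k^*\le(1+o(1))\frac{l(l+N)}{R^2}.
\]
Moreover, $N/R^2=2\pi e/\kappa_N\to2\pi e$. This gives the first assertion. If $N^{-1}\log k\to g(\nu)$, then $l/N\to\nu$ by Stirling's formula and the strict monotonicity of $g$. This gives the second.

\subsection{Proof of \eqref{heat}}
Fix $\nu>0$, and let $a$ and $p_j$ be given by Proposition \ref{weights}. In the sums below we omit the indices with $p_j=0$. By Jensen's inequality, for every $r>1$,
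\[
-\sum_jp_j\log p_j\ge-\frac1{r-1}\log\sum_jp_j^r\ge Ng_r(\nu).
\]
Letting $r\to1$, we get $-\sum_jp_j\log p_j\ge Ng(\nu)$. Another application of Jensen's inequality gives
\[
\log Z_\Omega(t)\ge\log\sum_jp_j\,\frac{e^{-t\mu_j(\Omega)}}{p_j}\ge-tNa-\sum_jp_j\log p_j
\ge N\Big(g(\nu)-\frac{2\pi e\,t}{|\Omega|^{2/N}}\,\nu(\nu+1)\Big).
\]
Maximizing over $\nu$ proves the first inequality in \eqref{heat}. The second is Lemma \ref{ballheat} at time $\kappa_Nt$, in view of \eqref{kappa}. The proof of Theorem \ref{main} is complete.

\section{Counterexamples}\label{sec:counter}

We show that some error term in \eqref{ratio} is unavoidable.

\subsection{Fixed dimension}
Two equal balls joined by a thin passage make $\mu_3(\Omega)/\mu_3(B)$ arbitrarily close to $2^{2/N}$, see \cite{BH}. So the factor in \eqref{ratio} cannot be replaced by $1$ in any dimension.

\subsection{Fixed degree}
Fix $l\ge1$, let $N>l$, and put $k=\binom{N+l-1}{l}+1$. This index has degree $l$, and $\log k/\log N\to l$ as $N\to\infty$. Consider the cylinder
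\[
\Omega=B'\times(0,h),\qquad h=\frac{\pi}{\sqrt{(l+1)(l+N)}},
\]
where $B'$ is the unit ball in $\R^{N-1}$. By Lemma \ref{ball} in dimension $N-1$, at most $k-1$ eigenvalues of $B'$ lie below $(l+1)(l+N)=\pi^2/h^2$. Separation of variables gives $\mu_k(\Omega)\ge(l+1)(l+N)$. Moreover, $R^N=h\,\omega_{N-1}/\omega_N$ has a finite positive limit, so $R\to1$.

The harmonic polynomials of degree at most $l$ form a space of dimension $\binom{N+l-1}{l}+\binom{N+l-2}{l-1}\ge k$. Homogeneous ones of different degrees are orthogonal in $L^2(B)$ and in $H^1(B)$, and those of degree $j$ have Rayleigh quotient $j(2j+N)R^{-2}$. Hence $\mu_k(B)\le l(2l+N)R^{-2}$, and
\[
\liminf_{N\to\infty}\frac{\mu_k(\Omega)}{\mu_k(B)}\ge1+\frac1l.
\]
Thus the assumption $\log k/\log N\to\infty$ in Corollary \ref{cor} cannot be dropped.

\section{Final comments and open problems}\label{sec:final}

\begin{enumerate}
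\item We have not proved the exact inequality $Z_\Omega(t)\ge Z_B(t)$. The factor $\kappa_N$ reflects the difference between the entropy of a Gaussian and that of the uniform distribution on a ball, so removing it would require other trial operators.
\item For fixed $N$, the statement $\mu_k^*/\mu_k(B)\to1$ as $k\to\infty$, where $|B|=1$, is equivalent to P\'olya's conjecture in $\R^N$. This follows from Weyl's law and the superadditivity theorem of \textsc{Colbois \& El Soufi} \cite{CES}. Theorem \ref{main} does not settle it.
\item For $l$ much smaller than $N$, the optimal error in \eqref{ratio} lies between the orders $1/l$ and $\sqrt{l^{-1}\log(2l)}$. Is $1/l$ the correct order?
\item For symmetric domains with a central hole, \cite{ABD} replaces the ball in \eqref{sym} by a spherical shell. It would be interesting to find conditions under which the same can be done in Theorem \ref{main}.
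\end{enumerate}

\appendix
\section{}\label{app}

We use the Lieb-Thirring trace inequality \cite{LT}: if $X$ and $Y$ are nonnegative matrices and $r\ge1$, then
\begin{equation}\label{LT}
\Tr\big(X^{1/2}YX^{1/2}\big)^r\le\Tr\big(X^rY^r\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{king}]
We first show that
\begin{equation}\label{finite}
\Big\|\sum_iP_{x_i}\otimes A_i\Big\|_r\le\Big\|\sum_i\|A_i\|_r\,P_{x_i}\Big\|_r
\end{equation}
for finitely many points $x_i\in\R$ and nonnegative trace class operators $A_i$. By approximation, we may assume that the $A_i$ are nonzero and act on a common finite-dimensional space. Put $a_i=\|A_i\|_r$ and
\[
X=\bigoplus_iA_i/a_i,\qquad S=\big(\sqrt{a_ia_j}\,\langle\psi_{x_i},\psi_{x_j}\rangle\big)_{i,j}.
\]
Since $T^*T$ and $TT^*$ always have the same nonzero eigenvalues, those of $\sum_ia_iP_{x_i}$ are the nonzero eigenvalues of $S$. Likewise, those of $\sum_iP_{x_i}\otimes A_i$ are the nonzero eigenvalues of $X^{1/2}(S\otimes I)X^{1/2}$. By \eqref{LT},
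\[
\Tr\big(X^{1/2}(S\otimes I)X^{1/2}\big)^r\le\sum_i(S^r)_{ii}\Tr(A_i/a_i)^r=\Tr S^r,
\]
which is \eqref{finite}.

Now let $F$ be as in the lemma. Note that $F_r(x)\le\|F(x,\cdot)\|_1$, so $F_r\in L^1(\R)$. By truncation, we may assume that $F(x,\cdot)=0$ for $x$ outside a bounded interval. Divide this interval into intervals $I_i$ of length at most $\varepsilon$, choose $x_i\in I_i$, and put
\[
A_i=\int_{I_i}\Phi_n(F(x,\cdot))\,dx,\qquad\text{so that}\qquad\|A_i\|_r\le\int_{I_i}F_r\,dx.
\]
Then \eqref{finite} gives
\[
\Big\|\sum_iP_{x_i}\otimes A_i\Big\|_r\le\Big\|\sum_i\Big(\int_{I_i}F_r\,dx\Big)P_{x_i}\Big\|_r.
\]
Since $\|P_x-P_{x_i}\|_1\le2\varepsilon$ on $I_i$, the two operators converge in trace norm to $\Phi_{n+1}(F)$ and $\Phi_1(F_r)$, respectively, as $\varepsilon\to0$.
\end{proof}

\end{document}
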